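# A Dichotomy for Maximum Persistency in Energy Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In discrete energy minimization, a label can be discarded if it is removed by a substitution that increases the cost of no point of the LP relaxation. The maximum persistency problem asks for such a substitution, from a prescribed class, that removes the most labels. Shekhovtsov solved it for subset-to-one maps, which send all removed labels of a variable to one target, and later algorithms keep this restriction. We determine the complexity of the problem for every class given by a monoid of maps on a finite label set, in its weak and strict forms and for every arity. Each case is polynomial or NP-hard, according to an explicit condition on the idempotents of the monoid. This settles the open strict case with three labels. For unbounded label sets we give an integral linear program that optimizes over all interior operators of arbitrary partial orders on the labels. Shekhovtsov's program is the special case of flat orders.

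## 1 Introduction

**Energy Minimization.** Let $(\mathcal V,\mathcal E)$ be a hypergraph whose hyperedges are non-empty and include all singletons. Each node $s$ has a finite label set $L_s$, and $L_C=\prod_{s\in C}L_s$. Rational cost tables $f_C$ on $L_C$ define the energy
$$E_f(x)=\sum_{C\in\mathcal E}f_C(x_C),\qquad x\in L_{\mathcal V}.$$
Its *arity* is $\max_C|C|$. Minimizing $E_f$ is NP-hard already for arity two.

**Partial Optimality.** A more modest goal is to delete labels while keeping one minimizer (weak persistency) or all minimizers (strong persistency).

**Related Work.** Persistency of LP relaxations goes back to Nemhauser and Trotter [11] and Hammer et al. [5]. Multi-label methods include dead end elimination [3], Kovtun's auxiliary problems [9], MQPBO [8] and iterative pruning [18]. Shekhovtsov [13] explained such methods through relaxed improving mappings and posed the problems MAX-WI and MAX-SI of finding the best weakly or strictly improving one. Improving mappings have since been used for multicut [10] and preordering [16].

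**Maximum Persistency.** The main theorem of [13] states that a linear program (L1) for subset-to-one maps has an integer optimum. It was extended to higher arity and general relaxations in [14]. Shekhovtsov, Swoboda and Savchynskyy [15] gave a fast cutting plane algorithm for the strict problem over the same class. For unrestricted maps on $K$ labels, [13, Table 1] lists MAX-WI as NP-hard for $K\ge3$ and MAX-SI as NP-hard for $K>3$, and leaves MAX-SI open for $K=3$. To our knowledge, no exact polynomial algorithm was known for a class with several targets per node.

**Contribution.** We classify all monoids of label maps by the complexity of MAX-WI and MAX-SI (Theorem 1). We also give algorithms polynomial in $K$ for classes with many targets. These are interval and successor maps in the strict case (Theorem 2), and interior operators in both cases (Theorem 4). The last result contains the integrality theorem of [13]. There are instances on which the new algorithms remove all but two labels of every node, while no subset-to-one map removes any (§7).

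## 2 Background

**LP Relaxation.** The input includes a list $\mathcal J$ of pairs $(C,D)$ of hyperedges with $D\subsetneq C$. It contains all such pairs with $|D|=1$, and is *basic* if it contains no others. The polytope $\Lambda$ consists of the families $\mu=(\mu_C)$ of probability distributions on the sets $L_C$ such that $\mu_D$ is a marginal of $\mu_C$ for $(C,D)\in\mathcal J$. For arity two this is the standard local polytope. We write $\Lambda=\{\mu\ge0\mid A\mu=b\}$ with $A,b$ integer. A labeling $x$ gives a family of point masses $\delta(x)\in\Lambda$, with $\langle f,\delta(x)\rangle=E_f(x)$.

For a linear function $h$, let $\mathcal O=\arg\min_\Lambda h$ and $O_C=\bigcup_{\mu\in\mathcal O}\operatorname{supp}\mu_C$. Once the minimum is known, one LP per coordinate computes these sets. Moreover,
$$\mathcal O=\{\mu\in\Lambda\mid \operatorname{supp}\mu_C\subseteq O_C\text{ for all }C\}.\tag{1}$$
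Indeed, an average $\bar\mu$ of minimizers has supports exactly $O_C$. For $\mu$ in the right-hand side and small $\varepsilon>0$ we have $\bar\mu+\varepsilon(\bar\mu-\mu)\in\Lambda$, so $h(\mu)\le h(\bar\mu)$.

**Monoids.** A *monoid* is a set of self-maps of a finite set that contains the identity and is closed under composition, $pq=p\circ q$. The *rank* of a map is the size of its image. Its *kernel* is the partition of the domain into fibres, called *blocks*. A map *fixes* a set if it fixes each of its elements.

Every map has an idempotent positive power. The image of an idempotent is its set of fixed points. The idempotents with kernel $\kappa$ are the maps that send each block of $\kappa$ to one of its own elements.

## 3 Improving Mapping

We recall the definitions of [13, 14]. A *node-wise* map is a family $p=(p_s)$ with $p_s\colon L_s\to L_s$. It acts on $L_C$ by $p_C=(p_s)_{s\in C}$. Its linear extension $[p]$ pushes each $\mu_C$ forward along $p_C$. Thus $[p]\Lambda\subseteq\Lambda$, $[pq]=[p][q]$ and $[p]\delta(x)=\delta(p(x))$.

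**Definition 1.** The map $p$ is *weakly relaxed improving*, $p\in\mathbb W_f$, if $\langle f,[p]\mu\rangle\le\langle f,\mu\rangle$ for all $\mu\in\Lambda$. It is *strictly relaxed improving*, $p\in\mathbb S_f$, if in addition the inequality is strict whenever $[p]\mu\ne\mu$.

The image of $p$ contains a minimizer of $E_f$ in the first case, and all minimizers in the second. Both $\mathbb W_f$ and $\mathbb S_f$ are monoids. For $\mathbb S_f$, note that if $[p][q]\mu\neq\mu$, then one of the two steps moves the vector. For idempotent $p$,
$$[p]\mu=\mu\iff p_s\text{ fixes }\operatorname{supp}\mu_s\text{ for all }s.\tag{2}$$
The forward direction holds because $([p]\mu)_s$ is supported in $\operatorname{im}p_s$. In the other direction, $p_C$ fixes every tuple in $\operatorname{supp}\mu_C$.

## 4 Maximum Improving Mapping

Let $M_s$ be a set of maps on $L_s$ that contains the identity, and put $M_C=\prod_{s\in C}M_s$. Problem MAX-WI is to find a map attaining
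$$\min\Big\{\sum_s|\operatorname{im}p_s|\ \Big|\ p\in M_{\mathcal V}\cap\mathbb W_f,\ p\text{ idempotent}\Big\}.$$
Problem MAX-SI has $\mathbb S_f$ in place of $\mathbb W_f$. Maps satisfying the constraints are *feasible*.

Since improving maps compose, it is natural to take monoids for the $M_s$. Examples are:

- *Subset-to-one maps* $\mathcal P^{2,y}$: $p_s(i)\in\{i,y_s\}$ for a given labeling $y$.
- *All-to-one-unknown maps* $\mathcal P^1$: $p_s$ is the identity or a constant.
- *Interval maps*: $p_s(i)=\min(\max(i,a_s),b_s)$ on a chain, for any $a_s\le b_s$.
- *Descending maps* $\mathcal D$: for given partial orders on the $L_s$, each $p_s$ is monotone and satisfies $p_s(i)\le i$. The idempotents are the interior operators. We get $\mathcal P^{2,y}$ from the *flat* orders, in which $y_s$ is least and the other labels are incomparable.

**Definition 2.** We consider three conditions on a monoid $M$.

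- **(Im)** Distinct idempotents of $M$ have distinct images.
- **(Ker)** Distinct idempotents of $M$ have distinct kernels.
- **(Maj)** For any idempotents $e_1,e_2,e_3\in M$ with a common kernel, some $e\in M$ agrees at each label with at least two of them.

The map $e=\operatorname{maj}(e_1,e_2,e_3)$ is again an idempotent with that kernel. Clearly (Ker) implies (Maj). Monoids with both (Im) and (Ker) are known in semigroup theory as block groups.

**Theorem 1 (Dichotomy).** Fix a monoid $M$ on a finite set $L$ and an integer $r\ge2$. Consider instances of arity at most $r$ with $L_s=L$ and $M_s=M$ for all $s$.

(a) MAX-SI is polynomial if $M$ satisfies (Im), and NP-hard otherwise.

(b) For $r=2$, MAX-WI is polynomial if $M$ satisfies (Im) and (Maj), and NP-hard otherwise.

(c) For $r\ge3$, MAX-WI is polynomial if $M$ satisfies (Im) and (Ker), and NP-hard otherwise.

The algorithms (Theorems 2 and 3) work for every $\mathcal J$ and allow different monoids at different nodes. The hardness results (Theorems 5 and 6) concern finding an optimal map and hold already for basic $\mathcal J$.

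| class | MAX-SI | MAX-WI, $r=2$ | MAX-WI, $r\ge3$ |
|---|---|---|---|
| all maps, $K=2$ | P | P | NP-hard |
| all maps, $K=3$ | **NP-hard** | NP-hard | NP-hard |
| $\mathcal P^{2,y}$ | P | P | P |
| $\mathcal P^1$, $K\ge3$ | P | NP-hard | NP-hard |
| interval maps, $K\ge3$ | **P** | **NP-hard** | **NP-hard** |
| $\mathcal D$, any orders | **P** | **P** | **P** |

*Table 1. Some special cases. We claim only the bold entries as new; for the others see [13, 14]. Every entry P is also polynomial in $K$.*

## 5 Algorithms

### 5.1 General Properties

We say that $p$ *absorbs* $q$ if $pq=p$. Equivalently, $q$ maps each block of the kernel of $p$ into itself. Let $Z(N)$ be the set of idempotents of a monoid $N$ that absorb all idempotents of $N$.

We regard $M_C$ as acting on the disjoint union of its label sets. If all $M_s$ satisfy (Im), then so does every submonoid of $M_C$. The next lemma is a special case of the standard theory of minimal ideals (see [17]).

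**Lemma 1.** Let $N$ satisfy (Im).

(a) Every idempotent of minimum rank belongs to $Z(N)$.

(b) The members of $Z(N)$ have a common kernel. If $z\in Z(N)$ and $c\in N$ is idempotent, then $cz\in Z(N)$.

(c) If $N\subseteq M_C$ has projection $N_s$ on a node $s$, then $z\in Z(N)$ implies $z_s\in Z(N_s)$.

*Proof.* (a) Let $p$ be an idempotent of minimum rank, let $q$ be any idempotent, and let $e=(pq)^n$ be an idempotent power. Then $\operatorname{im}e\subseteq\operatorname{im}p$. By minimality the images are equal, so $e=p$ by (Im). Hence $pq=(pq)^nq=(pq)^n=p$.

(b) If $zz'=z$, the kernel of $z'$ refines that of $z$. By symmetry the kernels coincide. Also $(cz)(cz)=c(zc)z=cz$, and $(cz)q=cz$ for every idempotent $q$.

(c) An idempotent $a\in N_s$ is the $s$-component of some element of $N$, and hence of an idempotent power $q$ of that element. From $zq=z$ we get $z_sa=z_s$. ∎

For an idempotent node-wise $p$, the *verification LP* minimizes $h(\mu)=\langle f,\mu-[p]\mu\rangle$ over $\Lambda$. Let $\mathcal O$ and $O_C$ be as in §2. The following lemma is a component form of [13, Theorem 3], together with verification criteria as in [14].

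**Lemma 2.** Let $q$ be an idempotent absorbed by $p$.

(a) If $q\in\mathbb W_f$, then $q_C(O_C)\subseteq O_C$ for all $C$.

(b) If $q\in\mathbb S_f$, then $q_s$ fixes $O_s$ for all $s$.

(c) If $p_C(O_C)\subseteq O_C$ for all $C$, then $p\in\mathbb W_f$.

(d) If $p_s$ fixes $O_s$ for all $s$, then $\min h=0$ and $p\in\mathbb S_f$.

*Proof.* Let $\mu\in\mathcal O$. Since $pq=p$,
$$h([q]\mu)-h(\mu)=\langle f,[q]\mu\rangle-\langle f,\mu\rangle.$$
For $q\in\mathbb W_f$ this gives $[q]\mu\in\mathcal O$, which proves (a). For $q\in\mathbb S_f$ it forces $[q]\mu=\mu$, and (b) follows from (2).

In (c), equation (1) gives $[p]\mu\in\mathcal O$, so $\min h=h([p]\mu)=0$. In (d), every minimizer is fixed by $[p]$. So $\min h=0$, and $h$ is positive at all points that are not fixed. ∎

### 5.2 Strict Persistency

In this subsection $M_s$ need not be a monoid. A *pruning rule* assigns to each $F\subseteq L_s$ an idempotent $\operatorname{prune}_s(F)\in M_s$ that fixes $F$ and absorbs all idempotents of $M_s$ that fix $F$. Every monoid with (Im) has such a rule: apply Lemma 1(a) to the submonoid of maps fixing $F$.

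The following algorithm extends the cutting plane scheme of [15].

**Algorithm 1.**

1. Set $F_s=\emptyset$ for all $s$.
2. Set $p_s=\operatorname{prune}_s(F_s)$ and compute the sets $O_s$ for $p$.
3. If $p_s$ fixes $O_s$ for all $s$, return $p$.
4. Replace each $F_s$ by $F_s\cup O_s$ and go to 2.

**Theorem 2.** Algorithm 1 stops within $1+\sum_s|L_s|$ rounds. Its output $p$ lies in $\mathbb S_f$, and $\operatorname{im}p_s\subseteq\operatorname{im}q_s$ for all $s$ and all $q$ feasible to MAX-SI.

*Proof.* Let $q$ be feasible. If $q$ fixes all $F_s$ at the start of a round, then $p$ absorbs $q$, so $q$ fixes all $O_s$ by Lemma 2(b). By induction this holds in every round.

If a round does not return, some label of some $O_s$ is moved by $p_s$. That label is outside $F_s$, so $F_s$ grows.

In the last round, Lemma 2(d) gives $p\in\mathbb S_f$ and $\min h=0$. Thus every $\delta(p(x))$ is a minimizer, and $\operatorname{im}p_s\subseteq O_s\subseteq\operatorname{im}q_s$. ∎

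The next two classes have pruning rules computable in time polynomial in $K$.

**Interval Maps.** Use the interval $[\min F,\max F]$, or any constant map if $F=\emptyset$. The strong form of MQPBO produces an interval map in $\mathbb S_f$ [13, §4.4]. So for the same label order, Algorithm 1 removes every label that this method removes.

**Successor Maps.** Fix any function $\sigma\colon L_s\to L_s$. For a set $X$ meeting all cycles of $\sigma$, let $p_X(i)$ be the first member of $X$ in the orbit $i,\sigma(i),\sigma^2(i),\dots$. Let $M_s$ consist of these maps. A constant $\sigma$ gives $\mathcal P^{2,y}$. For a cyclic permutation $\sigma$, every non-empty label set is an image.

To prune, enlarge $F$ to $X$ by one label from each cycle that misses $F$, and return $p_X$. The value $p_X(i)$ is determined by the first member of $F$ in the orbit of $i$ or, if there is none, by the cycle in which the orbit ends. A successor map fixing $F$ changes neither, so it is absorbed.

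### 5.3 Weak Persistency

A weakly improving map may move labels within $O_s$, so recording immovable labels is not enough. We record constraints on the maps themselves. Assume that all $M_s$ are monoids with (Im), given as lists.

**Algorithm 2.**

1. Set $R_C=M_C$ for all $C\in\mathcal E$.
2. Find $p\in Z(T)$, where $T=\{q\in M_{\mathcal V}\mid q_C\in R_C\text{ for all }C\}$.
3. Compute the sets $O_C$ for $p$. If $p_C(O_C)\subseteq O_C$ for all $C$, return $p$.
4. Replace each $R_C$ by $\{g\in R_C\mid g(O_C)\subseteq O_C\}$ and go to 2.

The sets $R_C$ and $T$ are always monoids, so $Z(T)\neq\emptyset$. The difficulty is that $T$ may be exponentially large.

**Lemma 3.** Step 2 takes polynomial time if either

(a) the arity is bounded and all $M_s$ satisfy (Ker), or

(b) the arity is at most two and all $M_s$ satisfy (Maj).

*Proof.* **(a)** Enforce arc consistency on copies $N_C$ of the $R_C$. That is, for $s\in C$, repeatedly intersect $N_s$ with the projection of $N_C$, and $N_C$ with the preimage of $N_s$. These steps produce monoids and do not change the solution set $T$. At the end $N_C$ projects onto $N_s$ for every $s\in C$.

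By Lemma 1(a,b) and (Ker), $Z(N_s)$ consists of a single map $p_s$. By Lemma 1(c), any member of $Z(N_C)$ equals $p_C$. Hence $p\in T$. Every idempotent $q\in T$ has $q_s\in N_s$, so $p\in Z(T)$.

**(b)** Put $R_{st}=M_s\times M_t$ for non-adjacent $s\ne t$. A *network* $N$ consists of sets $N_s\subseteq M_s$ and $N_{st}\subseteq M_s\times M_t$, with $N_{ts}$ the transpose of $N_{st}$. It is *consistent* if each $N_{st}$ projects onto $N_s$, and each $(a,b)\in N_{st}$ extends to every third node $u$. The latter means that $(a,c)\in N_{su}$ and $(b,c)\in N_{tu}$ for some $c$.

Consistency is enforced in polynomial time by the steps in (a), together with replacing $N_{st}$ by the set of its pairs that extend to $u$. These steps retain all solutions and every consistent subnetwork. They also preserve closure under any component-wise operation.

*Finding the kernels.* Enforce consistency on $R$, which gives a network $N$ of monoids. Put
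$$Z_s=Z(N_s),\qquad Z_{st}=N_{st}\cap(Z_s\times Z_t).$$
We claim that the network $Z$ is consistent.

Let $(a,b)\in Z_{st}$ and let $u$ be a third node. The triples whose three pairs are allowed by $N$ form a monoid $N_{stu}$, which projects onto $N_u$. It contains a triple $(a,b,c)$. After passing to a power, we may assume that $c$ is idempotent. Take $z\in Z(N_{stu})$. Then
$$(a,b,c)\,z=(a,b,cz_u)\in N_{stu},$$
and $cz_u\in Z_u$ by Lemma 1(b,c). So $(a,b)$ extends within $Z$. The same argument in $N_{st}$ shows that $Z_{st}$ projects onto $Z_s$. This proves the claim.

*Restricting to these kernels.* Let $Y_s$ be the set of all idempotents of $M_s$ whose kernel is the common kernel of $Z_s$. Whether a map absorbs $q$ depends only on its kernel. Hence any member of $T\cap\prod_sY_s$ belongs to $Z(T)$, and it suffices to find one.

The network formed by $R_s\cap Y_s$ and $R_{st}\cap(Y_s\times Y_t)$ is closed under $\operatorname{maj}$. To see this, recall that each $R_C$ is defined by conditions $g(O)\subseteq O$. Let three pairs $(a_k,b_k)\in Y_s\times Y_t$ preserve $O$, let $(a,b)$ be their majority, and let $(i,j)\in O$. We have $a(i)=a_k(i)$ for two indices $k$, and $b(j)=b_k(j)$ for two indices $k$. One index is common, so $(a(i),b(j))\in O$. Unary conditions are preserved because $a(i)$ is one of the $a_k(i)$.

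Enforce consistency on this restricted network. The result $Y'$ is closed under $\operatorname{maj}$. It contains $Z$, so none of its sets is empty.

*Choosing the maps.* We finish with the classical argument for majority operations [1, 6]. We show by induction on $|U|$ that a solution $(p_t)_{t\in U}$ of $Y'$ on a node set $U$ extends to any further node $u$.

For $|U|\le2$ this follows from non-emptiness and consistency. Otherwise choose distinct $t_1,t_2,t_3\in U$. By induction there is $c_k\in Y'_u$ compatible with $p_t$ for all $t\in U\setminus\{t_k\}$. Put $c=\operatorname{maj}(c_1,c_2,c_3)$. For each $t\in U$, at least two of the pairs $(p_t,c_k)$ lie in $Y'_{tu}$, and the remaining $c_k$ occurs in some pair of $Y'_{tu}$. The majority of these three pairs is $(p_t,c)$, so $c$ is an extension.

A solution can therefore be built greedily, one node at a time. ∎

**Theorem 3.** If all $M_s$ satisfy (Im) and either hypothesis of Lemma 3 holds, then Algorithm 2 solves MAX-WI in time polynomial in the size of the instance and of the lists $M_s$.

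*Proof.* Initially $T$ contains every feasible $q$. If $q\in T$, then $p$ absorbs $q$, and $q$ survives step 4 by Lemma 2(a).

Each execution of step 4 deletes $p_C$ from at least one $R_C$. So there are at most $1+\sum_C|M_C|$ rounds, each polynomial by Lemma 3.

The output lies in $\mathbb W_f$ by Lemma 2(c). It satisfies $pq=p$ for every feasible $q$, so $|\operatorname{im}p_s|\le|\operatorname{im}q_s|$ at every node. ∎

### 5.4 Maximum Persistency by LP

The monoid of descending maps on a label set can have exponentially many elements. We now optimize over it with one LP of polynomial size.

Replace each $p_C$ by probability distributions $P_C(\cdot\mid x)$ on $L_C$, one for each $x\in L_C$. Put $(P\mu)_C=\sum_xP_C(\cdot\mid x)\mu_C(x)$. We impose four constraints.

(i) For $(C,D)\in\mathcal J$, the marginal of $P_C(\cdot\mid x)$ on $D$ is $P_D(\cdot\mid x_D)$.

(ii) $P_s(i'\mid i)=0$ unless $i'\le i$.

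(iii) For $i\le j$ in $L_s$, some distribution $\gamma_{sij}$ on $\{(i',j')\mid i'\le j'\}$ has marginals $P_s(\cdot\mid i)$ and $P_s(\cdot\mid j)$.

(iv) For some $\varphi$, we have $f-P^{\mathsf T}f-A^{\mathsf T}\varphi\ge0$ and $\langle b,\varphi\rangle\ge0$.

Constraint (iii) is the usual coupling form of stochastic monotonicity [7]. By LP duality, as in [13], (iv) says that $\langle f,P\mu\rangle\le\langle f,\mu\rangle$ on $\Lambda$.

Let $w_s(i)=|\{j\mid j\le i\}|$, which is strictly increasing in $i$. Consider the linear program
$$\min_{P,\gamma,\varphi}\ w(P)=\sum_{s,i,i'}w_s(i')P_s(i'\mid i)\quad\text{subject to (i)–(iv)}.\tag{L2}$$
For flat orders and arity two, this is (L1) of [13], with $\xi_{si}=P_s(y_s\mid i)$ for $i\neq y_s$.

The proof below takes powers of a fractional solution, an idea from [13]. With several targets the limit could be fractional, and (iii) is what prevents this.

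**Theorem 4.** The optimal $P$ in (L2) is unique and equals $[p]$ for an idempotent $p\in\mathcal D\cap\mathbb W_f$. Every $q\in\mathcal D\cap\mathbb W_f$ satisfies $\operatorname{im}p_s\subseteq\operatorname{im}q_s$ for all $s$. In particular, $p$ solves MAX-WI over $\mathcal D$.

*Proof.* The set $\mathcal F$ of feasible $P$ is a polytope. It contains $[q]$ exactly when $q\in\mathcal D\cap\mathbb W_f$, so it contains the identity.

The set $\mathcal F$ is closed under products. Constraint (i) is preserved by summing over the intermediate tuple, and (ii) by transitivity. For (iii), draw an ordered pair from the first coupling and then use the second coupling of that pair. For (iv), note that (i) gives $P\Lambda\subseteq\Lambda$, so the two inequalities can be chained.

Let $P$ be optimal, and let $Q\in\mathcal F$ be a limit point of its powers. Put $X_s=\{i\mid P_s(i\mid i)=1\}$. The Markov chain $P_s$ moves only downwards, and it leaves each label outside $X_s$ with positive probability. It therefore ends in $X_s$ almost surely. Hence $P_s^n\to Q_s$, and $Q_sP_s=Q_s$. Each $Q_s(\cdot\mid i)$ is supported in $X_s$, and $Q_s(a\mid a)=1$ for $a\in X_s$.

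Let $a,a'$ lie in the support of $Q_s(\cdot\mid i)$. Then $a\le i$ by (ii). Apply (iii) for $Q$ to this pair. The first marginal is the point mass at $a$, so $a\le a'$. By symmetry $a=a'$.

Thus $Q_s$ is a deterministic idempotent $p_s$ with image $X_s$. Each $Q_C(\cdot\mid x)$ has point masses as node marginals, so $Q=[p]$. From $Q_sP_s=Q_s$ we obtain
$$w(Q)=\sum_{s,i,i'}w_s(p_s(i'))P_s(i'\mid i)\le w(P).$$
Optimality forces equality. Since $p_s(i')<i'$ outside $X_s$, every $P_s(\cdot\mid i)$ is supported in $X_s$. Then $P_s=Q_sP_s=Q_s$, and $P=[p]$ by (i).

So every optimal $P$ has entries in $\{0,1\}$. The optimal set is convex, hence a single point. Finally, let $q\in\mathcal D\cap\mathbb W_f$. Then $[qp]\in\mathcal F$ and $w([qp])\le w([p])$. Uniqueness gives $qp=p$, so $\operatorname{im}p_s\subseteq\operatorname{im}q_s$. ∎

**Corollary 1.** MAX-SI over $\mathcal D$ is also solved by one LP of polynomial size.

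*Proof.* As in [13], we perturb the unary costs. Scale $f$ to be integer. Let $\Delta$ bound the absolute values of the subdeterminants of $A$; Hadamard's bound has polynomial bit length. Put $\varepsilon=1/(\Delta\sum_s|L_s|)$, and regard $w$ as a vector of unary costs. We show that an idempotent $q\in\mathcal D$ lies in $\mathbb S_f$ if and only if it lies in $\mathbb W_{f-\varepsilon w}$. Theorem 4 then applies.

On $\Lambda$ we have $0\le\langle w,\mu-[q]\mu\rangle\le\sum_s|L_s|$. By (2), the value is zero only if $[q]\mu=\mu$. This proves the "if" part.

Conversely, let $q\in\mathbb S_f$. It suffices to check the vertices $\mu$ of $\Lambda$ with $[q]\mu\ne\mu$. The coordinates of such a vertex have a common denominator at most $\Delta$, so
$$\langle f,\mu-[q]\mu\rangle\ge1/\Delta\ge\varepsilon\langle w,\mu-[q]\mu\rangle.\qquad∎$$

## 6 Hardness

### 6.1 Equal Images

**Theorem 5.** If $M$ violates (Im), then MAX-WI and MAX-SI are NP-hard for arity two.

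*Proof.* Let $e_0\ne e_1$ be idempotents with the same image $X$. Choose a label $c$ with $a_0=e_0(c)\ne e_1(c)=a_1$. Then $c\notin X$.

We reduce from unweighted Max-Cut [4]. Given a connected graph with $m$ edges and an integer $0\le k<m$, we ask whether some $z\in\{0,1\}^{\mathcal V}$ leaves at most $k$ edges uncut. Put $\theta=(k+\frac12)/m$, $f_s=0$ and
$$f_{st}(i,j)=\begin{cases}0&\text{if }\{i,j\}=\{a_0,a_1\},\\ 1&\text{for all other }(i,j)\in X\times X,\\ \theta&\text{if }i=j=c,\\ 2m+2&\text{otherwise.}\end{cases}$$
Call the pairs in the last case *heavy*. We show that an optimal map removes $c$ if and only if the answer is yes.

*No-instances.* The constant labeling $c$ costs $k+\frac12$. A labeling in $X^{\mathcal V}$ costs at least $k+1$, since changing labels outside $\{a_0,a_1\}$ to $a_0$ does not increase its cost. By connectivity, every other labeling contains a heavy pair. So the constant labeling $c$ is the unique minimizer, and every improving map fixes it.

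*Yes-instances.* Let $z$ be a witness and put $q_s=e_{z_s}$. We first prove that $q\in\mathbb S_f$.

For $\mu\in\Lambda$, let $\beta_{st}$ be the mass of heavy pairs in $\mu_{st}$, and let $\beta=\sum_{st}\beta_{st}$. A pair containing $c$ exactly once is heavy. Hence both $\mu_s(c)$ and $\mu_t(c)$ lie between $\mu_{st}(c,c)$ and $\mu_{st}(c,c)+\beta_{st}$. Let $\alpha$ be the mass of $c$ at one fixed node. Summing along simple paths gives $|\mu_s(c)-\alpha|\le\beta$, and so $|\mu_{st}(c,c)-\alpha|\le2\beta$.

Let $u_{st}$ be $1$ if $z_s=z_t$ and $0$ otherwise. The map $q$ fixes $X\times X$, sends $(c,c)$ to a pair of cost $u_{st}$, and sends heavy pairs to pairs of cost at most $1$. As $|\theta-u_{st}|\le1$,
$$\begin{aligned}\langle f,\mu-[q]\mu\rangle&\ge\sum_{st}\mu_{st}(c,c)(\theta-u_{st})+(2m+1)\beta\\&\ge\alpha\Big(k+\tfrac12-\sum_{st}u_{st}\Big)-2m\beta+(2m+1)\beta\ \ge\ \frac\alpha2+\beta.\end{aligned}$$
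If $\alpha=\beta=0$, then every $\mu_{st}$ is supported in $X\times X$, and $[q]\mu=\mu$. Thus $q\in\mathbb S_f$.

Now let $p$ be optimal for either problem, and let $g$ be an idempotent power of $pq$. Then $g$ is feasible and $\operatorname{im}g_s\subseteq\operatorname{im}p_s$. By optimality these images are equal. For a labeling $x$ in the image of $p$ we get
$$E_f(x)=E_f(g(x))\le E_f(q(x))\le E_f(x).$$
Strictness gives $q(x)=x$, that is, $x\in X^{\mathcal V}$. So $p$ removes $c$ at every node. ∎

**Corollary 2.** For pairwise energies with three labels, it is NP-hard to decide whether any strictly relaxed improving map removes a label.

*Proof.* Take $L=\{a_0,a_1,c\}$ above. In a yes-instance, $q$ removes $c$. The point of $\Lambda$ that is uniform on $(a_0,a_1)$ and $(a_1,a_0)$ at every edge has the minimum cost $0$, so every map in $\mathbb S_f$ fixes it. Hence $a_0$ and $a_1$ are never removed. In a no-instance, neither is $c$. ∎

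### 6.2 Equal Kernels

Let $\kappa$ be a partition of $L$ into $\rho$ blocks, and let $Y$ be the set of idempotents of $M$ with kernel $\kappa$. Assume $|Y|\ge2$. For $e\in Y$ and a block $B$, write $e(B)$ for the label to which $e$ sends $B$.

An *$n$-ary $Y$-system* asks for maps $e_v\in Y$, one for each variable $v$. Its constraints are arbitrary relations on tuples $(e_{v_1}(B_1),\dots,e_{v_n}(B_n))$, where the $B_j$ are blocks of size at least two.

**Lemma 4.** Let $n=3$, or let $n=2$ and $|L|\ge3$. Satisfiability of $n$-ary $Y$-systems reduces in polynomial time to MAX-WI of arity at most $n$ with the basic relaxation.

*Proof.* Put $\pi(i)=1/(\rho|B|)$ for $i$ in a block $B$. Call a relation on $L$ *balanced* if it is the support of a distribution whose one-dimensional marginals all equal $\pi$.

Suppose that each non-singleton hyperedge $C$ carries a balanced relation $H_C$. Let $f_C$ be $0$ on $H_C$ and $1$ elsewhere, and let $f_s=0$. Then
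$$q\in\mathbb W_f\iff q_C(H_C)\subseteq H_C\text{ for all such }C.\tag{3}$$
Indeed, the balancing distributions form a point of $\Lambda$ of cost $0$, and its image under $q\in\mathbb W_f$ must also cost $0$. Conversely, the inclusions give $f_C(q_C(x))\le f_C(x)$ for all $x$.

We use three kinds of balanced relations.

*Equality.* It is balanced by placing $\pi$ on the diagonal. A pair $(q_s,q_t)$ preserves it exactly when $q_s=q_t$.

*Separation*, used only if $\rho\ge2$. It consists of the pairs from different blocks, and is balanced by the weights $\pi(i)\pi(j)\rho/(\rho-1)$. Every $e\in Y$ preserves it. Any idempotent $e$ that preserves it maps each block into itself, because it sends $(i,e(i))$ to the diagonal. Such an $e$ has rank at least $\rho$, with equality exactly when its kernel is $\kappa$. For $\rho=1$ this conclusion holds for all idempotents.

*Exclusion.* This is $L^n\setminus\{a\}$, where each $a_j$ lies in a block $B_j$ of size at least two. Maps $e_1,\dots,e_n\in Y$ preserve it exactly when $(e_1(B_1),\dots,e_n(B_n))\ne a$.

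To balance an exclusion, put $\alpha_j=\pi(a_j)$, and first suppose that all $\alpha_j<\frac12$. Let $\nu_j$ be $\pi$ conditioned on $L\setminus\{a_j\}$, let $\delta_{a_j}$ be the point mass at $a_j$, and set
$$\lambda=\pi^{\otimes n}-\Big(\prod_j\alpha_j\Big)\bigotimes_j(\delta_{a_j}-\nu_j).$$
Each factor $\delta_{a_j}-\nu_j$ has total mass zero and $n\ge2$, so all marginals of $\lambda$ are $\pi$. Expand $\lambda$ using $\pi=\alpha_j\delta_{a_j}+(1-\alpha_j)\nu_j$. The product with $\delta_{a_j}$ for $j\in S$ and $\nu_j$ for $j\notin S$ has coefficient
$$\prod_{j\in S}\alpha_j\Big(\prod_{j\notin S}(1-\alpha_j)-\prod_{j\notin S}(-\alpha_j)\Big).$$
This is zero for $S=\{1,\dots,n\}$ and positive otherwise, as required.

The only remaining case is $\rho=1$ and $|L|=2$, where $n=3$. Here we put mass $\frac15$ on the three tuples at Hamming distance one from $a$, and $\frac1{10}$ on the other four tuples different from $a$.

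Now write every constraint of the system as a conjunction of exclusions. For each variable $v$, create nodes $v,v',v''$. Put equality on $vv'$ and $v'v''$, and put separation on $vv''$ if $\rho\ge2$. Place each exclusion on $n$ fresh nodes, joined by equality to the corresponding variables.

By (3), a feasible map has rank at least $\rho$ at every node. Rank $\rho$ at all nodes is attainable exactly when the system is satisfiable. ∎

We use Schaefer's theorem [12] in its standard algebraic form. Satisfiability over a finite set of Boolean relations is NP-complete unless one of the following operations preserves all the relations: the constant $0$, the constant $1$, $\wedge$, $\vee$, majority, or $x\oplus y\oplus z$.

**Theorem 6.** MAX-WI is NP-hard for arity three if $M$ violates (Ker), and for arity two if $M$ violates (Maj).

*Proof.* Let $\kappa$ be a kernel witnessing the violation, and put $Y(B)=\{e(B)\mid e\in Y\}$. By Lemma 4 it suffices to show that the corresponding $Y$-systems are NP-hard.

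Suppose that (Ker) fails. Some block has $|Y(B)|\ge2$. Fix $a\in Y(B)$, and call $v$ true if $e_v(B)=a$. Both truth values are available, and every 3-clause is a ternary constraint. This encodes 3-SAT.

Suppose that (Maj) fails. Then $|Y|\ge3$, so $|L|\ge3$. If some block has $d=|Y(B)|\ge3$, the constraints $e_u(B)\ne e_v(B)$ encode graph $d$-colouring.

Otherwise the blocks with $|Y(B)|=2$ are Boolean coordinates on $Y$. They identify $Y$ with a Boolean relation that is not preserved by majority. The relation $x\ne y$ is not preserved by the first four operations in Schaefer's list, and $x\vee y$ is not preserved by the last. So satisfiability over these three relations is NP-complete.

To write such an instance as a binary $Y$-system, represent each Boolean variable by the first coordinate of its own $Y$-variable. The two binary relations are then available directly. For each constraint with relation $Y$, introduce a fresh $Y$-variable and equate its coordinates with the Boolean variables of the constraint. ∎

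This completes the proof of Theorem 1.

## 7 Comparison with Subset-to-One Maps

**Statement 1.** For every even $K\ge4$ there is a pairwise instance with the following properties. Algorithm 1 with interval maps, and (L2) with suitable orders, each remove at least $K-2$ labels of every node. For every $y$, the only map in $\mathcal P^{2,y}\cap\mathbb W_f$ is the identity.

*Proof.* Take a triangle with labels $0,\dots,K-1$. Write $K=2k$ and $\bar\imath=K-1-i$. Let $f_s(i)$ be $0$ for $i\in\{k-1,k\}$ and $1$ otherwise. Let $f_{st}(i,j)$ be $0$ for $j=\bar\imath$ and $7$ otherwise.

The interval map onto $\{k-1,k\}$ increases no pairwise term, and it lowers the unary cost of every label that it moves. Hence it lies in $\mathbb S_f$. It is also descending for the order formed by the two chains $k-1\prec k-2\prec\dots\prec0$ and $k\prec k+1\prec\dots\prec K-1$. Theorems 2 and 4 give the first claim.

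Let $q\in\mathbb W_f$. The point of $\Lambda$ that is uniform on $(i,\bar\imath)$ and $(\bar\imath,i)$ at each edge costs at most $3$. Its image costs at least $7/2$ unless $q_t(\bar\imath)=\overline{q_s(i)}$ for all $s\ne t$. So these equations hold for all $i$, and going around the triangle gives $q_s(\bar\imath)=\overline{q_s(i)}$. If $q_s$ moves $i$ to $y_s$, it therefore moves $\bar\imath$ to $\bar y_s\ne y_s$. Such a map is not in $\mathcal P^{2,y}$. ∎

With the standard relaxation, the methods of [13, 14, 15] thus remove nothing from this instance, however often they are restarted with new test labelings.

## Conclusion

Over a fixed monoid, and assuming P ≠ NP, strict maximum persistency is tractable exactly when the set of surviving labels determines the substitution. The weak problem also requires that the choice among substitutions with a common kernel be closed under majority for pairwise energies, and be unique for higher arity.

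For a general monoid our algorithms are polynomial in its number of elements. We obtained bounds polynomial in the number of labels for interval, successor and descending maps. The complexity for monoids given only by generators remains open, and we have not evaluated the algorithms experimentally.
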